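# Weyl points and spectral gaps on cubic lattices with Abelian fluxes

Claude

*Autonomous unpublished manuscript*

## 1 Introduction

A particle hopping on a planar lattice in a magnetic field has a hierarchy of spectral gaps [1], each carrying a quantized Hall conductance [2]. A gap in three dimensions also implies a quantized Hall effect [3]. There, however, the motion along the field broadens the magnetic subbands, and the first question is whether any gap survives. This question concerns fluxes comparable to one quantum per plaquette, a regime that synthetic gauge potentials have made accessible in optical lattices [4].

The cubic lattice was first studied for fields along symmetry directions [5, 6]. Burrello, Lepori, Paganelli and Trombettoni [7] (see also [8]) reduce the problem with isotropic flux $\Phi=2\pi m/n$ to an $n\times n$ matrix, and extend the reduction to anisotropic fluxes. They note that for $\Phi=\pi$ the two subbands meet in Weyl cones, but do not decide whether the subbands are separated at other fluxes. Later numerical work found Weyl points between the subbands $m$ and $m+1$ above a critical flux [9].

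The closest earlier work on general fields is that of Koshino and Aoki [10]. From computed spectra they concluded that gaps appear unless the field points in a high-symmetry direction. They explained the band touchings by a weak-field picture and by a symmetry argument, which does not exclude gaps with three equal Hall integers.

Two-dimensional results are relevant too, since at fixed momentum along $(1,1,1)$ the model becomes a triangular lattice with staggered flux [11–13]. For planar models with real hoppings and irrational flux, Cavicchioli [14] has determined which gaps close. The vanishing of a bond amplitude, which underlies his criterion, will also play a role here.

The aim of this paper is to prove three statements about the cubic lattice with hopping amplitudes $w_1,w_2,w_3>0$. By a Weyl point we mean an isolated twofold touching with topological charge $\pm1$.

**(I) All consecutive subbands meet in Weyl points.** Let the flux be $\Phi(1,1,1)$, with $\Phi=2\pi m/n$ in lowest terms and $n\ge2$. Suppose that the numbers $w_j^{-n}$ obey the strict triangle inequalities, as they do for equal hoppings. For each $r=1,\dots,n-1$, the subbands $r$ and $r+1$ touch at finitely many points of the magnetic Brillouin zone. These include at least

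$$
N_r=\min\{p,\;n-p,\;\bar m,\;n-\bar m\} \tag{1}
$$

Weyl points of each chirality, where $0<p,\bar m<n$ solve $pm\equiv r$ and $\bar m m\equiv1 \pmod n$.

**(II) There are no gaps along the rotation axes.** For equal hoppings and a field along any of the 13 rotation axes of the cube, the spectrum is a single interval at every field strength, commensurate or not.

**(III) There are gaps in all but finitely many directions.** For equal hoppings, only finitely many field directions give a gapless spectrum at every field strength, and all of them are rational.

Statement (I) extends the Weyl touching of [7] to every commensurate flux and every pair of adjacent subbands. Statements (II) and (III) prove the picture of [10], up to a finite set of directions which we do not determine.

Section 2 introduces the model. In Section 3 we treat the isotropic commensurate flux and derive (I). In Section 4 we construct gaps for anisotropic fluxes, and in Section 5 we apply these results to obtain (II) and (III).

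## 2 Tight-binding model in a uniform magnetic field

### 2.1 The Hamiltonian and its spectrum

Let $U_j$ be the unit translations on $\ell^2(\mathbb Z^3)$, dressed with Peierls phases. The Hamiltonian is

$$
H(\vec\Phi)=\sum_{j=1}^3 w_j\,(U_j+U_j^\dagger),\qquad U_1U_2=e^{i\Phi_3}U_2U_1\ \text{ and cyclically.} \tag{2}
$$

The gauge transformation $(-1)^{x+y+z}$ reverses its sign, so the spectrum is symmetric. The spectrum depends only on $\vec\Phi\in\mathbb T^3=(\mathbb R/2\pi\mathbb Z)^3$. For equal hoppings it is unchanged by permutations and sign changes of the $\Phi_j$. A *gap* is a bounded component of its complement.

We use two standard facts. First, for any unitaries $V_j$ obeying the commutation relations in Eq. (2),

$$
\operatorname{spec}H=\bigcup_{\vec k\in\mathbb T^3}\operatorname{spec}H_{\vec k},\qquad H_{\vec k}=\sum_j w_j\left(e^{ik_j}V_j+\mathrm{H.c.}\right). \tag{3}
$$

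To see this, tensor $V_j$ with the ordinary translation in direction $j$. A Fourier transform gives the operators $H_{\vec k}$, while the gauge transformation $V_1^xV_2^yV_3^z$ gives copies of $H$.

Second, $\operatorname{spec}H(\vec\Phi)$ is continuous in $\vec\Phi$ for the Hausdorff distance [15].

### 2.2 Secular equation for the isotropic flux

Let $\Phi_j=\Phi=2\pi m/n$. On a ring of $n$ sites define $Z|j\rangle=e^{ij\Phi}|j\rangle$ and $S|j\rangle=|j+1\rangle$, and take $V_1=Z$, $V_2=S$, $V_3=(SZ)^{-1}$. This is the reduction of [7] in another basis. Put $\theta=k_1$, $\phi=nk_2$ and $\kappa=k_1+k_2+k_3$. After a diagonal gauge transformation, $H_{\vec k}$ becomes

$$
\mathcal H=\sum_{j=0}^{n-1} v_j|j\rangle\langle j|+\sum_{j=0}^{n-1}\left(e^{i\phi\,\delta_{j,n-1}}c_j\,|j+1\rangle\langle j|+\mathrm{H.c.}\right), \tag{4}
$$

with $v_j=2w_1\cos(\theta+j\Phi)$ and $c_j=w_2+w_3e^{i(\theta+j\Phi-\kappa)}$. Its eigenvalues $E_1\le\dots\le E_n$ are the subbands.

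The matrix is $2\pi$-periodic in its three variables, and the shift $\theta\to\theta+2\pi/n$ is a unitary equivalence. The magnetic Brillouin zone (MBZ) is the quotient by this shift. It has volume $(2\pi)^3/n^2$ in $\vec k$, as in [7].

In the expansion of $\det(E-\mathcal H)$, the two terms winding around the ring give $-2\,\mathrm{Re}\,(e^{i\phi}\prod_jc_j)$, where $\prod_jc_j=w_2^n-(-w_3)^ne^{in(\theta-\kappa)}$. The other terms form a trigonometric polynomial in $\theta$ of degree $n$ and period $2\pi/n$. Its top harmonic comes from $\prod_j v_j$ alone. We obtain the Chambers relation [11, 16]

$$
\begin{aligned}
\det(E-\mathcal H)&=Q_\kappa(E)-f,\\
f&=2w_1^n\cos n\theta+2w_2^n\cos\phi-2(-w_3)^n\cos(n\kappa-n\theta-\phi),
\end{aligned} \tag{5}
$$

where $Q_\kappa$ is a monic polynomial of degree $n$, independent of $\theta$ and $\phi$.

At fixed $\kappa$, the polynomial $Q_\kappa-f$ has only real roots for a whole interval of values of $f$. Hence $Q_\kappa'$ has simple real zeros $\xi_1<\dots<\xi_{n-1}$, which are analytic in $\kappa$ and satisfy $E_r\le\xi_r\le E_{r+1}$. Degeneracies are therefore at most twofold. Moreover $(-1)^{n-r}\det(\xi_r-\mathcal H)\ge0$, with equality exactly when $E_r=E_{r+1}$.

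Fix $r$, and set $y_1=n\theta-(n-r)\pi$ and $y_2=\phi-(n-r)\pi$. These are coordinates on a plane of the MBZ with constant $\kappa$. Then $(-1)^{n-r}f=2F$, where

$$
F=\sum_{j=1}^3w_j^n\cos y_j,\qquad y_1+y_2+y_3\equiv Y:=n\kappa+(r-1)\pi \pmod{2\pi}. \tag{6}
$$

The subbands $r$ and $r+1$ touch on this plane if and only if the continuous function

$$
\Delta_r(\kappa)=(-1)^{n-r}Q_\kappa(\xi_r)-2\max F\;\ge 0 \tag{7}
$$

vanishes. In that case they touch at every maximum point of $F$, and nowhere else on the plane.

## 3 Band touchings for the isotropic commensurate flux

In this Section the hoppings obey the triangle condition of (I). We find $n$ planes on which the subbands $r$ and $r+1$ cannot touch, and we compute the Chern number on each of them.

### 3.1 Frustrated planes

We call a plane *frustrated* if $Y\equiv\pi$. These are the planes

$$
\kappa_\ell=\ell\,\Phi-\frac{\pi r}{n},\qquad \ell=0,\dots,n-1. \tag{8}
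$$

On them, writing $l_j=w_j^{-n}$, we have

$$
2\,l_1l_2l_3\,F=l_1^2+l_2^2+l_3^2-\left|l_1-l_2e^{iy_3}-l_3e^{-iy_2}\right|^2. \tag{9}
$$

Thus $F$ has exactly two maximum points $\pm\vec y^{\,*}$, where the $y_j^*\in(0,\pi)$ are the angles of the triangle with sides $l_j$.

Suppose that $\Delta_r(\kappa_\ell)=0$. Then $E=\xi_r$ is a double eigenvalue at both points. The adjugate of the Hermitian matrix $E-\mathcal H$ vanishes there, and so does every first derivative of its determinant. Differentiating Eq. (5) in $\kappa$ gives

$$
(-1)^{n-r}\,\partial_\kappa Q_\kappa(E)=-2n\,w_3^n\sin y_3\qquad\text{at both } \vec y=\pm\vec y^{\,*}.
$$

The left side is the same at the two points, while the right side takes opposite nonzero values. This contradiction shows that $\Delta_r(\kappa_\ell)>0$ for all admissible hoppings.

### 3.2 Chern numbers of the frustrated planes

The projector $\Pi$ on the lowest $r$ subbands is therefore smooth on each frustrated plane. We now show that

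$$
C_\ell:=\frac{i}{2\pi}\int_{[0,2\pi]^2}\operatorname{tr}\Pi\,[\partial_\theta\Pi,\partial_\phi\Pi]\;d\theta\, d\phi=
\begin{cases}p-n,&0\le \ell<p,\\ p,&p\le\ell<n.\end{cases} \tag{10}
$$

The admissible hoppings form a convex set in the variables $l_j$, so $C_\ell$ does not depend on them. As in [2] we go to a weak-coupling limit, taking $w_1=1$ and $w_2=w_3=t$ with $t$ small. All estimates are at fixed $m$ and $n$.

**Level crossings.** At $t=0$, exactly $r$ of the energies $v_j$ lie below $E_*=-2\cos(\pi r/n)$, except at the $n$ angles $\theta_b=\pi-\pi r/n-b\Phi$, $b\in\mathbb Z_n$. As $\theta$ increases through $\theta_b$, the site $a=b+p$ is emptied and the site $b$ is filled. For $\theta=\theta_b+\delta$,

$$
v_{b+j}=-2\cos\left(j\Phi-\tfrac{\pi r}{n}+\delta\right),\qquad c_{b+j}=t\left(1-e^{i(j-\ell)\Phi+i\delta}\right). \tag{11}
$$

These expressions do not depend on $b$. Exactly one link, from $b+\ell$ to $b+\ell+1$, vanishes at $\delta=0$.

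Two arcs of the ring lead from $a$ to $b$: a backward arc with $p$ links and a forward arc with $n-p$ links. We call *intact* the one that avoids the vanishing link, and denote its length by $d$. It is the backward arc if $\ell\ge p$ and the forward arc if $\ell<p$. We must show that the particle passes along the intact arc, even when this is the longer one.

**Reduction to two sites.** Choose small disjoint windows $|\delta|\le\delta_*$, independent of $t$, and let $E$ be near $E_*$. Separating $a,b$ from the other sites, write

$$
\mathcal H-E=\begin{pmatrix}\Sigma+R^\dagger G^{-1}R&R^\dagger\\ R&G\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}\mu_a&\bar z_0+\bar z_1\\ z_0+z_1&\mu_b\end{pmatrix}. \tag{12}
$$

Here $R=O(t)$ and $G^{-1}$ is bounded; both are absent for $n=2$. We have $\mu_{a,b}=v_{a,b}-E+O(t^2)$, also after differentiation. Neither $\mu_{a,b}$ nor $\det G$ depends on $\phi$.

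The amplitudes $z_1$ and $z_0$ come from the intact arc and the other arc. Up to a sign, each is the product of the hoppings along its arc, divided by the determinant of the block of $G$ on the interior of the arc. Therefore

$$
|z_1|^2=t^{2d}g_1,\qquad |z_0|^2=t^{2(n-d)}\,\delta^2\,g_0, \tag{13}
$$

where $g_0$ and $g_1$ are smooth positive functions of $(\delta,E,t)$, including at $t=0$.

Since $v_a'>0>v_b'$, the implicit function theorem gives a point $(\delta_0,E_0)=(0,E_*)+O(t^2)$ where $\mu_a=\mu_b=0$. The Chambers relation yields a sharper bound on $\delta_0$. Average Eq. (5) over $\phi$, using $n\theta_b\in\pi\mathbb Z$ and the fact that exactly one arc contains the link carrying $e^{i\phi}$:

$$
\det G\,\left(\mu_a\mu_b-|z_0|^2-|z_1|^2\right)=(-1)^nQ_\kappa(E)\pm2\cos n\delta. \tag{14}
$$

Differentiate in $\delta$ at $(\delta_0,E_0)$. The term $\mu_a\mu_b$ drops out, and Eq. (13) gives $|\sin n\delta_0|=O(t^2|\delta_0|+t^{2d})$. Hence $\delta_0=O(t^{2d})$, and for small $t$

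$$
|z_0|=O(t^{n+d})<|z_1|\qquad\text{at }(\delta_0,E_0). \tag{15}
$$

At $E=E_0$ and $\delta\ne\delta_0$ we have $\mu_a\mu_b<0$. So $\det\Sigma<0$ throughout each window. Outside the windows $\mathcal H-E_0$ is diagonally dominant. It is therefore invertible everywhere, and $\Pi$ is its negative spectral projector.

**Deformation.** We now deform $\mathcal H-E_0$ through invertible Hermitian matrices, which leaves $C_\ell$ unchanged. First, at fixed $\Sigma$ and $G$, we scale $R$ to zero in the inner half of each window, interpolating in the outer half. This does not change the determinant.

Next we switch off all remaining off-diagonal terms linearly, except for $z_1$ multiplied by a cutoff. The cutoff is supported in the inner half and equals one near $\delta_0$. In the inner halves, $G$ stays diagonally dominant and $\det\Sigma$ stays negative by Eq. (15). Elsewhere the whole matrix stays diagonally dominant.

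The occupied states are now fixed sites, apart from one state in each window,

$$
\cos\vartheta(\theta)\,|a\rangle+\sin\vartheta(\theta)\,e^{i\gamma(\theta)+i\nu\phi}\,|b\rangle,
$$

where $\vartheta$ goes from $0$ to $\pi/2$. Here $\nu=0$ if the intact arc avoids the link carrying $e^{i\phi}$. Otherwise $\nu=1$ for a forward arc and $\nu=-1$ for a backward arc.

The Berry connection of this state along $\phi$ is $-\nu\sin^2\vartheta$, so the window contributes $-\nu$ to $C_\ell$. As $b$ runs over $\mathbb Z_n$, the intact arc contains a given link exactly $d$ times. Thus $C_\ell=p$ in the backward case and $C_\ell=-(n-p)$ in the forward case, which is Eq. (10).

### 3.3 Counting the Weyl points

We first show that on every other plane $F$ has a unique, nondegenerate maximum. By the symmetry $\vec y\to-\vec y$ we may take $0\le Y<\pi$, and the case $Y=0$ is immediate.

With $y_j\in[-\pi,\pi]$ we have $\sum|y_j|\ge Y$. If the inequality is strict, replacing $y_j$ by $Y|y_j|/\sum_i|y_i|$ increases $F$. At a maximum, therefore, $y_j\ge0$ and $\sum y_j=Y$, and stationarity gives $w_j^n\sin y_j=\lambda>0$.

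Relabel so that $w_3$ is the smallest hopping. For $j=1,2$ we have $\sin y_j\le\sin y_3$ and $y_j+y_3<\pi$, so $y_j<\pi/2$. Hence

$$
Y=y_3+\sum_{j=1,2}\arcsin\left[(w_3/w_j)^n\sin y_3\right].
$$

The right side is concave on $[0,\pi]$ with end values $0$ and $\pi$, so it takes the value $Y$ only once. This proves uniqueness. The Hessian determinant of $F$ at the maximum is

$$
\lambda^2\sum_{i<j}\cot y_i\cot y_j=\lambda^2\left(1+\frac{\sin Y}{\sin y_1\sin y_2\sin y_3}\right)>0.
$$

It follows that $\Delta_r$ is analytic between consecutive frustrated planes. It is continuous, and positive on those planes, so it has finitely many zeros. Each zero gives exactly one touching point in the MBZ.

At such a point $Q_\kappa''(\xi_r)\ne0$ and the maximum of $F$ is nondegenerate. By Eq. (5), the splitting $E_{r+1}-E_r$ grows linearly in every direction of the plane. Write the local two-band Hamiltonian as $d_0+\vec d\cdot\vec\sigma$. Then $\vec d$ has an isolated zero at which its derivative has rank at least two. Using two of its components as coordinates, one sees that its degree, the topological charge, is $0$ or $\pm1$.

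By Stokes' theorem, the Chern number changes between two planes by the total charge they enclose, up to a fixed sign. Each point of the MBZ has $n$ copies of equal charge in $0\le\theta<2\pi$. A change by $\pm n$ therefore requires a Weyl point of the corresponding chirality.

The frustrated plane following $\kappa_\ell$ is $\kappa_\ell+2\pi/n=\kappa_{\ell+\bar m}$. The shift $\ell\to\ell+\bar m$ of $\mathbb Z_n$ moves exactly $N_r$ elements out of $\{0,\dots,p-1\}$, and as many into it. By Eq. (10), the Chern number rises by $n$ in $N_r$ of the slabs between frustrated planes, and falls by $n$ in $N_r$ others. This proves (I).

For $\Phi=\pi$, Eq. (1) gives the known pair of Weyl points. For $\Phi=4\pi/n$ with $n$ odd, summing over $r$ gives at least $(n^2-1)/2$ of them.

## 4 Generalization: gaps for anisotropic fluxes

From now on $w_1=w_2=w_3=1$. We exhibit gaps at one special flux and at fluxes approaching $(\pi,\pi,0)$.

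### 4.1 An exactly solvable flux

The case $\vec\Phi=(\pi,\pi,\pi/2)$ is elementary. Take $V_1=\sigma_2\otimes Z$, $V_2=\sigma_2\otimes S$ and $V_3=\sigma_1\otimes1$, where $Z$ and $S$ are the $4\times4$ matrices for flux $\pi/2$. Then $H_{\vec k}^2=4\cos^2k_3+H_\square^2$, with $H_\square$ the Bloch matrix of the square lattice. Its secular equation is

$$
(E^2-4)^2=12+2\cos4k_1+2\cos4k_2,
$$

so $H_\square^2$ has no spectrum in $(4-2\sqrt2,\,4+2\sqrt2)$. Consequently $H(\pi,\pi,\pi/2)$ has the gaps

$$
8-2\sqrt2<E^2<4+2\sqrt2. \tag{16}
$$

### 4.2 A Dirac operator with quadratic mass

At flux $(\pi,\pi,0)$ the subbands meet along nodal lines that cross each other. The Landau levels near such crossings are of semi-Dirac type [17, 18], and are governed by

$$
L=-i\sigma_1\partial_s+\sigma_2W(s),\qquad W(s)=s^2-s_0^2,\quad s_0\ge0.
$$

We need an energy interval that is free of spectrum for all $s_0$ at once. We show that

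$$
\operatorname{spec}L\cap[0.80,\,0.85]=\emptyset\qquad\text{for every } s_0\ge0. \tag{17}
$$

The square of $L$ is the direct sum of $T=(-\partial_s+W)(\partial_s+W)$ and its mirror image under $s\to-s$. The spectrum of $T$ is discrete and simple. It is strictly positive, because $e^{-\int W}$ is not normalizable.

**The ground state.** A real Gaussian whose density has mean $\mu$ and variance $\varsigma$ gives

$$
\langle T\rangle=\frac1{4\varsigma}+(\mu^2+\varsigma-s_0^2)^2+4\mu^2\varsigma+2\varsigma^2-2\mu.
$$

For $s_0^2\le3/4$, the choice $\mu=1/2$, $\varsigma=1/4$ gives $\langle T\rangle\le5/8$. Otherwise take $\varsigma=1/(4\mu)$, with $\mu\ge1/2$ fixed by $\mu^2+\varsigma=s_0^2$. Then $\langle T\rangle=1/(8\mu^2)\le1/2$. The lowest eigenvalue is thus at most $5/8<0.80^2$.

**The excited states.** Let $u$ be a real eigenfunction with eigenvalue $\varepsilon^2$, where $0<\varepsilon\le0.85$, so that $\varepsilon^{3/2}<\pi/4$. We show that $u$ is the ground state.

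Put $v=(u'+Wu)/\varepsilon$. Then $v(-s)$ is an eigenfunction of $T$ with the same eigenvalue and norm, so $v(-s)=\pm u(s)$. With $\varphi=\arg(u+iv)$,

$$
u'=-Wu+\varepsilon v,\qquad v'=Wv-\varepsilon u,\qquad \varphi'=W\sin2\varphi-\varepsilon. \tag{18}
$$

In particular, $\varphi$ crosses multiples of $\pi/2$ only downwards. We follow it through three regions.

For $s\le-s_0-\sqrt\varepsilon$ we have $W\ge\varepsilon$. Moreover $(v^2-u^2)'\ge2(W-\varepsilon)(u^2+v^2)$ and $(uv)'=\varepsilon(v^2-u^2)$. Integrating from $-\infty$ gives $v^2>u^2$ and $uv>0$, so we may take $\pi/4<\varphi<\pi/2$ there.

Between $-s_0-\sqrt\varepsilon$ and $-s_0$ we have $W\ge0$, so $\varphi'\ge-\varepsilon$ as long as $\varphi\ge0$. Hence $\varphi(-s_0)>\pi/4-\varepsilon^{3/2}>0$.

On $[-s_0,0]$ we have $W\le-(s+s_0)^2$, so $\varphi'\ge-\varepsilon$ whenever $-\pi/2\le\varphi\le0$. Thus $\varphi$ cannot reach $-\pi/4$ while $s\le-s_0+\sqrt\varepsilon$. It cannot do so later in this interval either, since there $\varphi'=-W-\varepsilon>0$ at $\varphi=-\pi/4$.

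We conclude that $-\pi/4<\varphi(0)<\pi/2$. As $|u(0)|=|v(0)|$, this forces $\varphi(0)=\pi/4$, and then $0<\varphi<\pi/2$ for all $s\le0$. Neither $u$ nor $v$ vanishes there, so $u$ has no zeros and is the ground state. This proves Eq. (17).

### 4.3 Fluxes close to $(\pi,\pi,0)$

Fix $\vec\beta\in\mathbb R^3$ with $|\beta_1|\ne|\beta_2|$. We prove that, for all sufficiently small $h>0$,

$$
\operatorname{spec}H\big((\pi,\pi,0)+h\vec\beta\big)\cap[0.81\,E_h,\;0.84\,E_h]=\emptyset,\qquad E_h=\left(4|\beta_1^2-\beta_2^2|\,h^2\right)^{1/3}. \tag{19}
$$

The spectrum contains $\pm\|H\|$, and $\|H\|\ge\sqrt6$, so this interval lies in a gap. All constants below depend only on $\vec\beta$.

On $L^2(\mathbb R)$ let $P=-ih\,\partial_X$. Choose $\gamma_1,\gamma_2$ with $\beta_1\gamma_1+\beta_2\gamma_2=-\beta_3$, and set

$$
K_1=k_1+\beta_2X+\gamma_1P,\qquad K_2=k_2-\beta_1X+\gamma_2P,\qquad K_3=k_3+P.
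$$

The unitaries $\sigma_2e^{iK_1}$, $\sigma_2e^{iK_2}$, $\sigma_1e^{iK_3}$ have the required fluxes. In Eq. (3) we can thus use

$$
H_{\vec k}=\sigma_1A+\sigma_2B,\qquad A=2\cos K_3,\qquad B=2\cos K_1+2\cos K_2.
$$

Suppose that $E=\varepsilon E_h\in\operatorname{spec}H_{\vec k}$, with $0.81\le\varepsilon\le0.84$. Put $\eta=h^{1/4}$, so that $E$ is of order $\eta^{8/3}$.

**Localization.** Take a normalized Schwartz function $\psi_0$ with $\|(H_{\vec k}-E)\psi_0\|\le\eta^3$. For Schwartz functions $\chi_1,\chi_2$ define

$$
\Gamma=\eta^{-1}\chi_1\!\left(\frac{X-x_0}{\eta}\right)\chi_2\!\left(\frac{P-p_0}{\eta}\right),\qquad
\int\|\Gamma\psi\|^2\,dx_0\,dp_0=\|\chi_1\|^2\|\chi_2\|^2\|\psi\|^2 .
$$

We take $\chi_1$ and $\chi_2$ to be normalized Gaussians. Conjugation by $e^{iK_j}$ shifts $(x_0,p_0)$ by $O(h)$, and the derivatives of $\Gamma$ in $x_0,p_0$ are $\eta^{-1}$ times operators of the same form. Since $h/\eta=\eta^3$, the integral of $\|(H_{\vec k}-E)\Gamma\psi_0\|^2$ is $O(\eta^6)$. Similarly, multiplying $\Gamma$ on the left by $X-x_0$ or $P-p_0$ gives operators of the same form with coefficients $O(\eta)$.

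Averaging over $(x_0,p_0)$, we find a point at which all these bounds hold relative to $\|\Gamma\psi_0\|\neq0$. We translate this point to the origin, which only changes $\vec k$. The result is a normalized Schwartz function $\psi$ with

$$
\|(H_{\vec k}-E)\psi\|=O(\eta^3),\qquad \|M\psi\|=O(\eta^{\deg M}) \tag{20}
$$

for every monomial $M$ in $X,P$ of degree at most three. By the spectral theorem, the second estimate bounds the remainders in the Taylor expansions that follow.

**Position of the state.** Write $\psi=(u,v)$ and $D=A+iB$. Then $Du=Ev+O(\eta^3)$ and $D^\dagger v=Eu+O(\eta^3)$. Comparing $\langle v,Du\rangle$ with $\langle D^\dagger v,u\rangle$ shows that $\|u\|^2$ and $\|v\|^2$ both tend to $1/2$.

For linear combinations $K,K'$ of $1,X,P$ with $[K,K']=ic$, one has

$$
[2\cos K,2\cos K']=4i\sin(c/2)\left[\cos(K-K')-\cos(K+K')\right].
$$

Hence $i[A,B]\psi=-4hg\,\psi+O(\eta^5)$, where $g=\sin k_3\,(\beta_1\sin k_2-\beta_2\sin k_1)$. Expanding $\|Du\|^2$ and $\|D^\dagger v\|^2$, which are $O(\eta^{16/3})$, we obtain

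$$
\begin{aligned}
\|Au\|^2+\|Bu\|^2-4hg\|u\|^2&=O(\eta^5),\\
\|Av\|^2+\|Bv\|^2+4hg\|v\|^2&=O(\eta^5).
\end{aligned}
$$

Together these imply

$$
g=O(\eta),\qquad \|A\psi\|+\|B\psi\|=O(\eta^{5/2}). \tag{21}
$$

The bound on $A\psi$ gives $\cos k_3=O(\eta)$. The bound on $g$ then gives $(\sin k_1,\sin k_2)=\tau(\beta_1,\beta_2)+O(\eta)$ for some real $\tau$. The bound on $B\psi$ gives $\cos k_1+\cos k_2=O(|\tau|\eta+\eta^2)$. Multiplying by $\cos k_2-\cos k_1$, we find

$$
\tau^2(\beta_1^2-\beta_2^2)=O(|\tau|\eta+\eta^2),
$$

so $\tau=O(\eta)$. Therefore $(k_1,k_2)$ differs from $(0,\pi)$ or $(\pi,0)$ by a vector $(q_1,q_2)=O(\eta)$. In other words, the state sits at a crossing of nodal lines. A shift of $P$ by $O(\eta)$ preserves all these estimates and makes $k_3=\pm\pi/2$ exactly.

**Reduction to $L$.** Now $A\psi=\pm2P\psi+O(\eta^3)$, so $\|P\psi\|=O(\eta^{5/2})$ by Eq. (21). The inequalities $\|XP\psi\|^2\le\|P\psi\|\,\|X^2P\psi\|$ and $\|P^2\psi\|^2\le\|P\psi\|\,\|P^3\psi\|$ show that $XP\psi$ and $P^2\psi$ are $O(\eta^{11/4})$. The same holds for $PX\psi$. Thus $P$ drops out of the expansion of $B$:

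$$
B\psi=\pm\left[(q_1+\beta_2X)^2-(q_2-\beta_1X)^2\right]\psi+O(\eta^{11/4}). \tag{22}
$$

The bracket is a difference of squares, so it has real roots. Let $X_0$ be their midpoint, and substitute $X=X_0+(2h/|\beta_1^2-\beta_2^2|)^{1/3}s$. Then $2P$ becomes $-iE_h\partial_s$, and the bracket becomes $\pm E_h(s^2-s_0^2)$ with $s_0$ real.

The signs are removed by conjugating with Pauli matrices. We arrive at a normalized $\tilde\psi$ with

$$
\|(L-\varepsilon)\tilde\psi\|=O(\eta^{11/4-8/3})=O(h^{1/48}).
$$

By Eq. (17) the left side is at least $0.01$. This is impossible for small $h$, and Eq. (19) follows.

## 5 Two applications to fields of fixed direction

We finally fix the direction of the field and vary its strength, so that $\vec\Phi$ moves along a line through the origin of $\mathbb T^3$.

### 5.1 Absence of gaps along the rotation axes

A Hausdorff limit of intervals is an interval, so it is enough to treat a dense set of fluxes $\Phi=2\pi m/n$. For these the spectrum is the union of the ranges of $n$ continuous subbands. Up to symmetry there are three cases.

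For $\vec\Phi=\Phi(1,1,1)$, consecutive subbands touch by (I), so their union is an interval. This case holds more generally whenever the two weakest hoppings are equal, since the triangle condition is then satisfied for every $n$.

For $\vec\Phi=\Phi(1,1,0)$, take $V_1=S$, $V_2=S^{-1}$, $V_3=Z$. At $k_1=0$, $k_2=\pi$ the hoppings cancel, and the eigenvalues are $2\cos(k_3+j\Phi)$. The levels $r$ and $r+1$ cross at $k_3=\pi-\pi r/n$, so again there is no gap.

For $\vec\Phi=\Phi(0,0,1)$, the spectrum is the union of the intervals $[E-2,E+2]$, where $E\in[-4,4]$ runs over the spectrum of the square lattice. For odd $n$ that spectrum contains $0$, because the determinant of the Bloch matrix changes sign under $(k_1,k_2)\to(k_1+\pi,k_2+\pi)$. So $[-2,2]$ is one of the intervals, and all the others meet it. This completes the proof of (II).

### 5.2 Gaps in all but finitely many directions

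Let $\mathcal G\subset\mathbb T^3$ be the set of fluxes with a gap. It is open, by continuity of the spectrum. A direction is therefore gapless at every field strength exactly when the closure $\mathcal T$ of its line avoids $\mathcal G$. This closure is a subtorus, and it is a circle precisely for rational directions.

We claim that every subtorus $\mathcal T$ of dimension at least two meets $\mathcal G$. Its points with all coordinates in $\{0,\pi\}$ form a subgroup of $\mathbb Z_2^3$ with at least four elements. One of the nonzero elements has an even number of entries $\pi$, so after a permutation $(\pi,\pi,0)\in\mathcal T$.

If the tangent space of $\mathcal T$ contains a vector with $|\beta_1|\ne|\beta_2|$, the claim follows from Eq. (19). Otherwise the tangent space is one of the planes $\beta_1=\pm\beta_2$. Then $\mathcal T$ contains $(\pi,\pi,\pi/2)$, and the claim follows from Eq. (16). In particular, every irrational direction produces a gap.

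For rational directions we use a standard compactness argument for subgroups of a torus (compare [19]). Suppose that infinitely many distinct circles $\mathcal T_i$ avoid $\mathcal G$. A subsequence converges in the Hausdorff distance to a closed connected subgroup $\mathcal T$, which also avoids $\mathcal G$.

This subgroup is the common kernel of finitely many characters $e^{i\vec N\cdot\vec\Phi}$. For large $i$, each of them maps $\mathcal T_i$ to a subgroup of the circle lying close to $1$, hence to $\{1\}$. So $\mathcal T$ contains infinitely many of the circles and has dimension at least two. This contradicts the claim and proves (III).

Section 4 also settles many rational directions explicitly. Eq. (19) gives gaps for every integer direction $(n_1,n_2,n_3)$ with $n_1,n_2$ odd, $|n_1|\ne|n_2|$ and $n_3$ even. Up to a permutation, this includes the direction $(1,2,3)$ computed in [10]. Eq. (16) gives gaps for $(2n_1,2n_2,n_3)$ with all $n_j$ odd.

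All these gaps carry a nonzero Hall effect. Indeed, the filling in a gap equals an integer plus $\sum_jm_j\Phi_j/2\pi$, where the $m_j$ are the Hall integers [3], and it lies strictly between $0$ and $1$.

Two questions remain open. The finite set in (III) contains the 13 rotation axes, but we have not shown that it contains nothing else. Also, Eq. (1) is only a lower bound on the number of Weyl points, and although each of them is conical across the field, we have not excluded an accidental vanishing of its remaining velocity.

## References

1. D. R. Hofstadter, Phys. Rev. B **14**, 2239 (1976).
2. D. J. Thouless, M. Kohmoto, M. P. Nightingale, M. den Nijs, Phys. Rev. Lett. **49**, 405 (1982).
3. G. Montambaux, M. Kohmoto, Phys. Rev. B **41**, 11417 (1990); M. Kohmoto, B. I. Halperin, Y.-S. Wu, Phys. Rev. B **45**, 13488 (1992).
4. M. Aidelsburger et al., Phys. Rev. Lett. **111**, 185301 (2013); H. Miyake et al., Phys. Rev. Lett. **111**, 185302 (2013).
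5. Y. Hasegawa, J. Phys. Soc. Jpn. **59**, 4384 (1990).
6. Z. Kunszt, A. Zee, Phys. Rev. B **44**, 6842 (1991).
7. M. Burrello, L. Lepori, S. Paganelli, A. Trombettoni, *Abelian gauge potentials on cubic lattices*, arXiv:1706.02228.
8. M. Burrello, I. C. Fulga, L. Lepori, A. Trombettoni, arXiv:1706.09745.
9. P. Fontana, A. Trombettoni, arXiv:2403.03047; P. Fontana, L. Lepori, A. Trombettoni, arXiv:2604.19332.
10. M. Koshino, H. Aoki, *Duality and integer quantum Hall effect in isotropic 3D crystals*, arXiv:cond-mat/0211250.
11. J. Bellissard, C. Kreft, R. Seiler, J. Phys. A **24**, 2329 (1991).
12. J. E. Avron, O. Kenneth, G. Yehoshua, arXiv:1308.3334.
13. Q. Gao, W. Chen, arXiv:2608.03278.
14. R. Cavicchioli, *The Dry Martini Problem in the Extended Harper's Model*, arXiv:2612.17491.
15. G. A. Elliott, C. R. Math. Rep. Acad. Sci. Canada **4**, 255 (1982); D. Parra, S. Richard, *Continuity of the spectra for families of magnetic operators on $\mathbb Z^d$*, arXiv:1509.04894.
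16. W. G. Chambers, Phys. Rev. **140**, A135 (1965).
17. P. Dietl, F. Piéchon, G. Montambaux, Phys. Rev. Lett. **100**, 236405 (2008); G. Montambaux, F. Piéchon, J.-N. Fuchs, M. O. Goerbig, Eur. Phys. J. B **72**, 509 (2009).
18. Y. Shao et al., *Semi-Dirac fermions in a topological metal*, arXiv:2311.03735.
19. J. Lawrence, *Finite unions of closed subgroups of the $n$-dimensional torus*, in Applied Geometry and Discrete Mathematics, DIMACS Series **4** (AMS, 1991).
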